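# Adiabatic Condensation of a Trapped Bose Gas: The Critical Entropy Beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entropy per particle at which a trapped Bose gas with repulsive interactions condenses, and hence the point at which an adiabatic change of the trap carries the gas through the transition. For a wide harmonic trap we obtain this critical entropy exactly through second order in the scattering length, including the nonperturbative constant. To this order, fluctuations raise the trapping frequency at which the condensate appears by at most a factor of about 1.2, instead of the factor of more than 3 estimated earlier. Moreover, we prove that in mean-field theory adiabatic compression never produces a condensate, for any power-law trap and any interaction strength. Fluctuations violate this rule in sufficiently steep traps, where a single adiabat can cross the transition twice.

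---

The interaction shift of the critical temperature of a trapped Bose gas has been measured in $^{87}$Rb [1] and, with a tunable scattering length, in $^{39}$K [2]. Condensation has also been achieved in steep, almost uniform traps [3]. The part of the shift that is due to critical fluctuations remains hard to isolate, because it sits on top of much larger ideal-gas and mean-field contributions. It is therefore useful to know in which processes these two backgrounds are absent.

An ideal gas of $N$ atoms in a harmonic trap with geometric mean frequency $\omega$ condenses at $k_BT_0=\hbar\omega[N/\zeta(3)]^{1/3}$. The strength of the interactions is measured by

$$
\epsilon=\frac{a}{\Lambda(T_0)}=0.3869\,\frac{a}{l}\,N^{1/6},\tag{1}
$$

where $a>0$ is the scattering length, $\Lambda(T)=(2\pi\hbar^2/mk_BT)^{1/2}$ and $l=(\hbar/m\omega)^{1/2}$. Mean-field theory gives a relative shift of the critical temperature equal to $-3.426\,\epsilon$ [4]. In a uniform gas the first-order shift is instead a pure fluctuation effect [5,6]. Arnold and Tomášik carried the harmonic case to second order [7], and Zobay, Metikas and Kleinert studied the crossover between the two geometries [8].

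Houbiers, Stoof and Cornell [9] proposed to remove the ideal-gas background by lowering $\omega$ adiabatically, which leaves the degeneracy of an ideal gas unchanged. They combined a mean-field density profile with a renormalization group estimate of the critical density [10]. In this way they found numerically that fluctuations can raise the frequency at which condensation sets in by more than a factor of 3. Their calculation omits the effect of fluctuations on the profile, as they pointed out, and the later results for the critical temperature do not give the entropy. To our knowledge, no controlled calculation of this effect exists.

Here we give such a calculation. As in Refs. [7–9], we consider wide traps, for which the local-density approximation applies. Our mean-field result is a theorem valid at all couplings. The results with fluctuations are asymptotic expansions, controlled by the usual power counting of perturbation theory and of the classical field theory of the transition. They are not mathematical theorems about the many-body Hamiltonian.

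We take a potential $V\propto r^{3/\delta}$, so that $\delta=3/2$ is the harmonic trap and $\delta=0$ is the box, and we put $\eta=\delta+3/2$. We keep the definition $\epsilon=a/\Lambda(T_0)$, with $T_0$ the ideal-gas critical temperature of the trap considered. Compression then increases $\epsilon$. Through second order in $a$, the pressure of the uniform gas has the form $P=k_BT\Lambda^{-3}p(x,y)$, with $x=\mu/k_BT$ and $y=a/\Lambda(T)$. Since $y\propto T^{1/2}$, the density and the entropy density, in units of $\Lambda^{-3}$ and $k_B\Lambda^{-3}$, are

$$
n=\partial_xp,\qquad \sigma=\tfrac52p-xn+\tfrac12\,y\,\partial_yp .\tag{2}
$$

At the transition $x$ takes its critical value $x_c(y)$ in the center of the trap, and the value $x_c-v$ at a point where $V=k_BT\,v$. The volume inside this equipotential is proportional to $(Tv)^\delta$. Spatial integrals therefore reduce to the averages

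$$
\langle X\rangle_\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty dv\,v^{\alpha-1}X(v),\qquad
\langle -dX/dv\rangle_{\alpha+1}=\langle X\rangle_\alpha ,\tag{3}
$$

where the second relation holds if $X$ vanishes at infinity. In particular, $N\propto T^\eta\langle n\rangle_\delta$, and the critical line is given parametrically by

$$
s_c\equiv\frac{S_c}{Nk_B}=\frac{\langle\sigma\rangle_\delta}{\langle n\rangle_\delta},\qquad
\epsilon=y\left[\frac{\langle n\rangle_\delta}{\zeta(\eta)}\right]^{1/2\eta}.\tag{4}
$$

At fixed $N$ and fixed trap, the entropy per particle $s$ increases with temperature. The gas is thus condensed precisely when $s<s_c(\epsilon)$. A ramp of the trap strength, or of the scattering length, changes $\epsilon$ at constant $s$, so the function $s_c(\epsilon)$ answers the adiabatic problem for all initial conditions at once. This entropy criterion is familiar from the ideal gas [11,12], for which $s_c$ is the constant $s_0=(\eta+1)\zeta(\eta+1)/\zeta(\eta)$.

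We first show that *in mean-field theory $s_c$ is a strictly decreasing function of $\epsilon$, for every $\delta>0$ and at every interaction strength.* Let

$$
g_\nu(u)=\sum_{j\ge1}\frac{e^{-ju}}{j^\nu},\qquad \zeta\equiv\zeta(3/2),\qquad h(u)=\zeta-g_{3/2}(u).
$$

In the Hartree-Fock theory of Ref. [9], the gas is locally ideal with fugacity $e^{-u}$, where $u=v-x+4yn$ and $x$ is the value in the center. Hence $n=g_{3/2}(u)$ and $\sigma=\tfrac52g_{5/2}(u)+ug_{3/2}(u)$. Condensation occurs when $u=0$ at $v=0$. This gives $x_c=4\zeta y$ and

$$
v(u)=u+4y\,h(u),
$$

which is an increasing function of $u$. Using $dn/du=-g_{1/2}$ and $d\sigma/du=-\tfrac32g_{3/2}-ug_{1/2}$, we integrate by parts in Eq. (4) and obtain

$$
s_c=\frac{\int_0^\infty du\;v^\delta g_{1/2}\,\rho}{\int_0^\infty du\;v^\delta g_{1/2}},\qquad
\rho(u)=u+\frac{3g_{3/2}(u)}{2g_{1/2}(u)} .\tag{5}
$$

Thus $s_c$ is the mean of $\rho$ in a probability distribution proportional to $v^\delta g_{1/2}$. The parameter $y$ appears only in $v^\delta$. Denoting by $E$ the mean over two independent samples $u$ and $u'$, we therefore have

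$$
\frac{ds_c}{dy}=\tfrac12E\big\{[\rho(u)-\rho(u')][q(u)-q(u')]\big\},\qquad
q=\partial_y\ln v^\delta=\frac{4\delta}{4y+u/h(u)} .\tag{6}
$$

The ratio $g_{1/2}/g_{3/2}$ is the mean of $j$ with weights $j^{-3/2}e^{-ju}$. Its derivative is minus the variance of $j$, so it decreases and $\rho$ is strictly increasing. On the other hand, $h$ is strictly concave with $h(0)=0$. Hence $u/h$ increases and $q$ is strictly decreasing. The product in Eq. (6) is then negative for all $u\ne u'$, which is Chebyshev's covariance argument, and $ds_c/dy<0$. Finally, $\langle n\rangle_\delta$ is proportional to the denominator of Eq. (5) and increases with $y$, so that $\epsilon$ does too. This completes the proof.

In mean-field theory an adiabat therefore crosses the transition at most once. It can enter the condensed phase only upon decompression, and it does so only if $s<s_0$. This accounts for the two classes of trajectories found numerically in Ref. [9]. For the box, $s_c=s_0$ at all couplings and no crossing occurs.

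To include fluctuations we need three published results for the uniform gas. The first is the pressure of Huang, Yang and Luttinger [13], rederived in Ref. [7],

$$
p=g_{5/2}-2y\,g_{3/2}^2+8y^2\big(g_{3/2}^2\,g_{1/2}+F\big)+O(y^3),\tag{7}
$$

in which all functions have the argument $-x$, and

$$
F(v)=\sum_{M\ge3}f_Me^{-Mv},\qquad
f_M=\sum_{\substack{i+j+k=M\\ i,j,k\ge1}}\frac{1}{(i+k)(j+k)\sqrt{ijk}} .\tag{8}
$$

The second is the critical chemical potential [7,14],

$$
x_c=4\zeta y+x_2y^2+O(y^3\ln y),\qquad x_2=32\pi\ln y+388.0(4).\tag{9}
$$

The constant is nonperturbative, and we use the recent lattice determination by Okuda [15]. The earlier data of Ref. [6] give $386.7(2)$. The third result is the critical density [6],

$$
n(x_c,y)=\zeta-Ky+O(y^2\ln y),\qquad K=7.13(10).\tag{10}
$$

Through second order, mean-field theory amounts to omitting $F$ and $x_2$.

We now substitute $x=x_c-v$ and expand in $y$ at fixed distance $v$ from the transition. From here on $g=g_{3/2}$, and all Bose functions have the argument $v$. Equations (7) and (9) give

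$$
p=g_{5/2}+2y\,(2\zeta g-g^2)+y^2\big(x_2\,g+8h^2g_{1/2}+8F\big),\tag{11}
$$

$$
y\,\partial_yp=-2y\,g^2+16y^2\big(F-h\,g\,g_{1/2}\big),\tag{12}
$$

where the derivative is taken at fixed $x$ before the substitution. Because $h\simeq2\sqrt{\pi v}$ and $g_{1/2}\simeq\sqrt{\pi/v}$ for small $v$, all these terms are finite at $v=0$.

At order $y^k$, the singular part of $p$ behaves as $y^kv^{(3-k)/2}$, up to logarithms. Perturbation theory thus fails only for $v\lesssim y^2$, where this part is of order $y^3$ [5,7]. For the harmonic trap, Eq. (3) gives $\langle n\rangle_{3/2}=\langle p\rangle_{1/2}$, and the critical region contributes only at order $y^4$. Its contribution to the entropy is no larger. We may therefore average Eqs. (11) and (12) term by term, with an error of order $y^3\ln y$.

For this we use $\langle g_\nu\rangle_\alpha=\zeta(\nu+\alpha)$ and $\langle vn\rangle_{3/2}=\tfrac32\langle p\rangle_{3/2}$, together with

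$$
h^2g_{1/2}=-\frac{d}{dv}\Big(\zeta^2g-\zeta g^2+\tfrac13g^3\Big),\qquad
h\,g\,g_{1/2}=-\frac{d}{dv}\Big(\tfrac12\zeta g^2-\tfrac13g^3\Big).
$$

Introducing the constants

$$
G_\alpha=\langle g^2\rangle_\alpha,\qquad H=\langle g^3\rangle_{1/2},\qquad
J=\langle h^2g_{1/2}\rangle_{1/2},\qquad F_\alpha=\sum_Mf_MM^{-\alpha},
$$

we find for the particle number

$$
\langle n\rangle_{3/2}=\zeta(3)+\big[4\zeta\,\zeta(2)-2G_{1/2}\big]y+\big[\zeta(2)x_2+8J+8F_{1/2}\big]y^2 ,\tag{13}
$$

and for the entropy

$$
\begin{aligned}
\langle\sigma\rangle_{3/2}+x_c\langle n\rangle_{3/2}
&=4\langle p\rangle_{3/2}+\tfrac12\langle y\,\partial_yp\rangle_{3/2}\\
&=4\zeta(4)+\big[16\zeta\,\zeta(3)-9G_{3/2}\big]y\\
&\quad+\Big[4\zeta(3)x_2+32\zeta^2\zeta(2)-36\zeta G_{1/2}+\tfrac{40}{3}H+40F_{3/2}\Big]y^2 .
\end{aligned}\tag{14}
$$

The constants $G_\alpha$, $H$ and $J$ are integrals of smooth functions of $\sqrt v$. They can be evaluated by hand with the trapezoidal rule in that variable, with step $1/4$ and Euler-Maclaurin end corrections. Alternatively, $G_\alpha=\sum_{i,j}(ij)^{-3/2}(i+j)^{-\alpha}$. The values are

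$$
G_{1/2}=2.41694,\qquad G_{3/2}=0.66472,\qquad H=4.4123,\qquad J=4.7636 .
$$

The sums $F_\alpha$ converge slowly, so we need $f_M$ at large $M$. We cut off the two corners $i+k<L$ and $j+k<L$ of the summation region, with $1\ll L\ll M$. The rest may be replaced by an integral and gives $2\pi M^{-3/2}\ln(2M/L)$. Each corner gives $M^{-3/2}(\pi\ln L+\pi\gamma+Q)$, where $\gamma$ is Euler's constant and

$$
Q=\sum_{r\ge1}\frac1r\left[\sum_{i=1}^{r-1}\frac1{\sqrt{i(r-i)}}-\pi\right]=-7.92395
$$

is the constant $4\pi K_1$ of Ref. [14]. The Euler-Maclaurin corrections from the edges are proportional to the beta functions $B(-\tfrac12,\tfrac12)$ and $B(-\tfrac12,-\tfrac12)$, which vanish. At the next order each of the three corners adds $\zeta(1/2)^2M^{-5/2}$. Hence

$$
f_M=M^{-3/2}\left[2\pi\ln M-7.86598+\frac{3\zeta(1/2)^2}{M}+\frac{R_M}{M^2}\right],\tag{15}
$$

with $R_M$ bounded. Direct summation for $M=3,4,5,6$ gives $f_M=0.25$, $0.31427$, $0.31931$, $0.30540$, and thus $R_M=1.166$, $1.125$, $1.100$, $1.084$. The remainders with $M>6$ contribute only about $10^{-3}$ to $F_{1/2}$. Summing Eq. (15) in terms of the zeta function and its derivative, we obtain

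$$
F_{1/2}=2.211,\qquad F_{3/2}=0.2277 .
$$

As a check, Eq. (13) reproduces the first-order shift $-3.426\,\epsilon$ of the critical temperature. Without $F$ and $x_2$ it also reproduces the second-order mean-field coefficient $18.8$ [16]. With $F$ included, the part of that coefficient independent of $x_2$ becomes $13.87$, whereas Ref. [7] quotes $21.4$. The difference is $4\zeta^2/3\zeta(3)=7.57$. It arises when $g_3(4\zeta y-x)$ is truncated at second order in $y$ at fixed $x$, which omits terms $y^3/x,\ y^4/x^2,\dots$ that are of second order at the transition. Our expansion at fixed $v$ retains them.

Inserting the constants in Eqs. (13) and (14) and dividing, we find

$$
s_c=3.60157-10.646\,y+\big(46.53-1.92851\,x_2+33.276\,F_{3/2}-23.969\,F_{1/2}\big)y^2 .\tag{16}
$$

The coefficients $-10.646$ and $46.53$ also follow from expanding Eq. (5), which involves different integrals. According to Eq. (4), $y=\epsilon-1.7130\,\epsilon^2+\dots$, and we arrive at our main result,

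$$
s_c(\epsilon)=3.60157-10.646\,\epsilon+64.76\,\epsilon^2+193.9\,\epsilon^2\ln\frac{\epsilon_*}{\epsilon}+O(\epsilon^3\ln\epsilon),\qquad \epsilon_*=0.0167(1).\tag{17}
$$

The first three terms are the mean-field result. The logarithmic term contains the entire effect of fluctuations at this order, both on the transition point and on the density and entropy profiles. The older lattice value in Eq. (9) would give $\epsilon_*=0.0169$.

We can now solve the problem posed in Ref. [9]. Suppose that a normal gas with entropy $s<s_0$ is prepared at frequency $\omega_i$ and coupling $\epsilon_i$, and define $e=(s_0-s)/10.646$. During the ramp $\epsilon=\epsilon_i(\omega/\omega_i)^{1/2}$. Solving $s_c(\epsilon)=s$, we find that the condensate appears at

$$
\frac{\omega_c}{\omega_i}=\Big(\frac{e}{\epsilon_i}\Big)^2\left[1+12.17\,e+36.42\,e\ln\frac{\epsilon_*}{e}+O(e^2\ln^2e)\right].\tag{18}
$$

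The mean-field frequency is given by the same expression without the logarithmic term, so that

$$
\frac{\omega_c}{\omega_c^{\rm MF}}=1+36.42\,e\ln\frac{\epsilon_*}{e}+O(e^2\ln^2e).\tag{19}
$$

This ratio tends to one at weak coupling. It equals $1.10$ at $e=0.001$, reaches its maximum of $1.22$ at $e=0.0061$, and falls to $1.19$ at $e=0.01$.

To estimate the neglected terms, we note that the coupling of the classical field theory acquires a factor $1+17.5\,y$ at the next order [14]. The fluctuation term is quadratic in this coupling, so we expect it to have a relative uncertainty of order $35\,e$. This is about 20% at the maximum. It is of order one near $\epsilon_*$, so the change of sign there is only a second-order prediction. The ramps of Ref. [9] start at $\epsilon_i=0.021$, and a factor of 3 would require the critical coupling to exceed its mean-field value by 73%. Equation (17) gives about 11% at most.

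It is instructive to repeat the approximation of Ref. [9] with the critical density of Eq. (10). One then has $u=(Ky)^2/4\pi$ in the center of the trap, so that $F$ is omitted and $x_2$ is replaced by $-4K-K^2/4\pi=-32.6$. Equation (16) now yields $\omega_c/\omega_c^{\rm MF}\simeq1+11.8\,e$. The approximation therefore misses the logarithm, but does not by itself produce a large enhancement. This suggests that the factor of 3 originates in the estimate of the critical density that was available at the time.

Since the effect in a harmonic trap is modest, we next look for a situation in which fluctuations contradict the mean-field theorem outright. Consider a steep trap with $0<\delta<1/2$. The critical region now contributes below second order, as was found for the critical temperature in Ref. [8]. For $v\ll1$ the classical field theory depends only on $w=v/y^2$ [5], and the density has the scaling form

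$$
n=\zeta-2\sqrt{\pi v}+y\,\Phi(w).
$$

Equation (10) gives $\Phi(0)=-K$. Differentiating Eq. (11) gives $n=g+4y\,hg_{1/2}+O(y^2)$, and $4hg_{1/2}\to8\pi$ for $v\to0$. Matching the two forms shows that $\Phi(w)=8\pi+O(w^{-1/2}\ln w)$ for large $w$. Combining them, and using Eqs. (2), (11) and (12), we have

$$
\begin{aligned}
n&=g+4y\,hg_{1/2}-y\,[8\pi-\Phi(v/y^2)],\\
\sigma&=\sigma_0+y\,\sigma_1,\qquad \sigma_0=\tfrac52g_{5/2}+vg,\qquad \sigma_1=6hg+4vh\,g_{1/2},
\end{aligned}\tag{20}
$$

up to terms whose averages are of order $y^2\ln y$. No scaling function appears in $\sigma$ at first order, because $n$ enters Eq. (2) multiplied by $x$, which is of order $y$ in the critical region. Substitution in Eq. (4) gives

$$
\frac{s_c}{s_0}=1-A\,\epsilon+B\,\epsilon^{1+2\delta}+O(\epsilon^2\ln\epsilon),\tag{21}
$$

$$
A=\frac{\langle4hg_{1/2}\rangle_\delta}{\zeta(\eta)}-\frac{\langle\sigma_1\rangle_\delta}{\langle\sigma_0\rangle_\delta},\qquad
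B=\frac{1}{\zeta(\eta)\Gamma(\delta)}\int_0^\infty dw\,w^{\delta-1}\,[8\pi-\Phi(w)] .
$$

The coefficient $A$ is that of mean-field theory, and it is positive by Eq. (6). For small $\delta$ the full function $\Phi$ is not needed, because $\langle X\rangle_\delta=X(0)+O(\delta)$. Since $\sigma_1(0)=0$, we obtain

$$
A=\frac{8\pi}{\zeta}+O(\delta),\qquad B=\frac{8\pi+K}{\zeta}+O(\delta).\tag{22}
$$

The critical entropy thus first decreases. It then passes through a minimum $s_{\min}$ at $\epsilon_0(1+2\delta)^{-1/2\delta}$ and rises above $s_0$ at $\epsilon_0=(A/B)^{1/2\delta}$, where

$$
\ln\epsilon_0=-\frac1{2\delta}\ln\Big(1+\frac K{8\pi}\Big)+O(1)=-\frac{0.125}{\delta}+O(1).\tag{23}
$$

This behavior lies inside the domain of the expansion. The depth of the minimum is of order $\delta\,\epsilon_0$, whereas the remainder in Eq. (21) is of order $\epsilon_0^2\ln\epsilon_0$, which is exponentially smaller as $\delta\to0$. In mean-field theory $K=0$, and the argument gives no minimum at small coupling, in agreement with Eq. (6).

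Two effects follow for sufficiently steep traps. First, a gas with $s_{\min}<s<s_0$ that is steadily compressed starts out condensed, becomes normal, and then condenses again. Second, a gas with $s$ slightly above $s_0$ condenses upon compression, although mean-field theory leaves it normal at every trap strength. In the box only the second effect survives, with $s_c=s_0(1+2.73\,\epsilon)$. A rising critical entropy has been noted for the relativistic ideal gas [17], but here it is caused by critical fluctuations alone. Both effects have neither an ideal-gas nor a mean-field background.

However, some limitations must be kept in mind. The ramp has to be slow compared with the collision time, and the critical region has to be wide compared with the length $\Lambda^2/a$. For a harmonic trap the latter condition reads, parametrically, $N^{1/6}\epsilon\gg1$ [7]. It calls for samples much larger than the 20,000 atoms of Ref. [9], and we have not included finite-size corrections. Moreover, Eq. (23) does not fix the prefactor of $\epsilon_0$, so it is only a rough guide for the traps of Ref. [3].

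On the other hand, the critical entropy can be measured without the absolute thermometry that was identified as an obstacle in Ref. [9]. One prepares the gas at its observed transition in a harmonic trap and then ramps adiabatically to negligible coupling. A condensed ideal gas has $s=s_0(1-N_0/N)$, so the final condensate fraction is

$$
\frac{N_0}{N}=2.956\,\epsilon-\Big(17.98+53.83\ln\frac{\epsilon_*}{\epsilon}\Big)\epsilon^2+O(\epsilon^3\ln\epsilon),\tag{24}
$$

with $\epsilon$ the initial coupling. For $\epsilon=0.01$ this is 2.5%, compared with 2.8% in mean-field theory.

In summary, we have calculated the critical entropy of a harmonically trapped Bose gas through second order in the scattering length. This replaces the earlier numerical estimate of the onset frequency by the controlled expansion (18), in which fluctuations give an enhancement of about 20% at most. We have also proved that the mean-field critical entropy decreases with the coupling in every power-law trap, and shown that fluctuations reverse this trend in steep traps. Condensation by adiabatic compression of such a trap would therefore be a qualitative signature of physics beyond mean-field theory.

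---

[1] F. Gerbier *et al.*, Phys. Rev. Lett. **92**, 030405 (2004).

[2] R. P. Smith, R. L. D. Campbell, N. Tammuz, and Z. Hadzibabic, Phys. Rev. Lett. **106**, 250403 (2011).

[3] A. L. Gaunt *et al.*, Phys. Rev. Lett. **110**, 200406 (2013).

[4] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, R4633 (1996).

[5] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

[6] P. Arnold and G. D. Moore, Phys. Rev. Lett. **87**, 120401 (2001); Phys. Rev. E **64**, 066113 (2001). See also V. A. Kashurnikov, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. **87**, 120402 (2001).

[7] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001).

[8] O. Zobay, G. Metikas, and H. Kleinert, Phys. Rev. A **71**, 043614 (2005).

[9] M. Houbiers, H. T. C. Stoof, and E. A. Cornell, Phys. Rev. A **56**, 2041 (1997); arXiv:cond-mat/9612198.

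[10] M. Bijlsma and H. T. C. Stoof, Phys. Rev. A **54**, 5085 (1996).

[11] P. W. H. Pinkse *et al.*, Phys. Rev. Lett. **78**, 990 (1997); D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **81**, 2194 (1998).

[12] M. Olshanii and D. Weiss, Phys. Rev. Lett. **89**, 090404 (2002).

[13] K. Huang, C. N. Yang, and J. M. Luttinger, Phys. Rev. **105**, 776 (1957).

[14] P. Arnold, G. D. Moore, and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).

[15] T. Okuda, arXiv:2612.50183, Eqs. (18) and (A21).

[16] F. Briscese, Eur. Phys. J. B **86**, 343 (2013).

[17] G. M. Kremer, arXiv:2611.41088.
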